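# A short proof of the Rösler–Voit theorem on Sonine formulas and Dunkl intertwiners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit found a necessary condition for a Sonine formula between Bessel functions of type $B_n$. They deduced that the intertwiner $V_{k'}V_k^{-1}$ need not be positive when $k'\ge k\ge0$. We derive their theorem, including complex parameters and complex measures, from one first-order identity. The proof uses no Jack polynomials, no evaluation of Selberg or Kadell integrals, and no analytic families of distributions. It also gives the exact parameter set for the Sonine formula, and an explicit square on which the intertwiner is negative.

## 1. Introduction

Consider the root system $B_n$ with reflection group $W=S_n\ltimes\{\pm1\}^n$. Throughout,
$$k=(k_1,\kappa),\qquad k'=(k_1+h,\kappa),\qquad \kappa>0,\quad \operatorname{Re}k_1\ge0,\quad \operatorname{Re}(k_1+h)\ge0 .$$
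The first entry is the multiplicity of the roots $\pm e_j$, and the second is that of $\pm e_j\pm e_l$. Let $V_k$ be Dunkl's intertwining operator, $E_k$ the Dunkl kernel, and $J_k(z,x)=|W|^{-1}\sum_{w}E_k(wz,x)$ the Bessel function. Put $V_{k',k}=V_{k'}V_k^{-1}$ and $\mathbf 1=(1,\dots,1)$.

A *Sonine measure* is a bounded complex Radon measure $m$ on $\mathbb R^n$ such that
$$J_{k'}(i\xi,\mathbf 1)=\int J_k(i\xi,x)\,dm(x)\qquad\text{for all }\xi\in\mathbb R^n .$$
This condition depends only on the $W$-average of $m$. Set
$$\mathcal N=\{0,\kappa,\dots,(n-1)\kappa\},\qquad Q=(-1,1)^n,\qquad D(x)=\prod_{j}(1-x_j^2),$$
$$\omega(x)=\prod_j|x_j|^{2k_1}\prod_{j<l}|x_j^2-x_l^2|^{2\kappa},\qquad w_h=1_Q\,D^{\,h-(n-1)\kappa-1}\,\omega .$$
The function $|\omega|$ is bounded on $Q$, and it is bounded away from $0$ near a generic point of the face $x_1=1$. Hence
$$w_h\in L^1(\mathbb R^n)\iff \operatorname{Re}h>(n-1)\kappa. \tag{1}$$

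**Theorem.**

**(a)** *If $\operatorname{Re}h>(n-1)\kappa$, then $\int w_h\ne0$, and $\rho_h=w_h\,dx/\int w_h$ is a Sonine measure.*

**(b)** *If a Sonine measure exists, then $\operatorname{Re}h>(n-1)\kappa$ or $h\in\mathcal N$. If moreover $k_1\ge0$ and the measure is positive, then $h$ is real.*

**(c)** *Let $k_1\ge0$. If $V_{k',k}$ is positive, or merely $V_{k',k}(p^2)\ge0$ for every real polynomial $p$, then $h\in\mathcal N\cup\big((n-1)\kappa,\infty\big)$.*

### Known results

The main result of Rösler and Voit [RV1, Corollary 3.7] is this theorem with the larger set $\mathcal N-\mathbb Z_+$ in place of $\mathcal N$. They assume $\operatorname{Re}(k_1+h)>0$, and full positivity in (c). Their explicit measure lives on $(0,1)^n$ and has $W$-average $\rho_h$. Their proof, the only one I know of, uses:

1. the expansion of $J_k$ in Jack polynomials;
2. Selberg's integral and Kadell's generalization of it [Ka];
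3. de Jeu's extension of $V_k$ to a homeomorphism of $C^\infty(\mathbb R^n)$, with its support properties [dJ2];
4. an analytic family of compactly supported distributions, and Sokal's lemma on such families [So].

In [RV2] they construct positive Sonine measures for $k_1\ge0$ and $h\in\kappa\mathbb Z_+$, at every base point, by a limit from multivariate Laguerre polynomials.

Exact parameter sets are known in some related problems: Riesz distributions on symmetric cones (Gindikin's theorem, see [So]), positivity of Dunkl–Riesz distributions of type A [R], and Sonine formulas of large index on cones with Peirce constant 1 or 2 [RV3].

### What is new

The proof below uses none of the ingredients 1–4, and no result of [RV1]. It rests on a first-order identity that characterizes $J_{k'}(\cdot,\mathbf 1)$ (Lemma 1). The product rule shows that multiplication by $D$ turns the identity for $h$ into the identity for $h+1$. One integration by parts shows that $w_h$ satisfies it. The theorem follows from these two observations.

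The same argument removes the integer shifts $\mathcal N-\mathbb Z_+$. For example, it excludes $n=2$, $\kappa=2$, $h=1$. It also disproves the positivity conjecture by an explicit polynomial, with no integration at all (Section 3). Section 5, which is not needed for the theorem, gives explicit Sonine measures for $h\in\mathcal N$. So the condition in (b) is necessary and sufficient, for complex $k_1$ as well.

Several ideas have precedents. The recursion in Lemma 2 is a Dunkl-operator form of Aomoto's argument for the Selberg integral [A]. The shift in that lemma parallels the multiplication of a Riesz distribution by the determinant. Testing positivity on such a polynomial is the method of Shanbhag and Casalis–Letac; see [So, Appendix]. The final obstruction (1) is the same as in [So, RV1].

## 2. Standard facts

The Dunkl operators for the multiplicity $k$ are
$$T_j=\partial_j+k_1\frac{1-\sigma_j}{x_j}+\kappa\sum_{l\ne j}\sum_{\pm}\frac{1-\sigma_{jl}^{\pm}}{x_j\mp x_l}.$$
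Here $\sigma_j$ changes the sign of $x_j$, and $\sigma_{jl}^\pm$ replaces $(x_j,x_l)$ by $(\pm x_l,\pm x_j)$. Directly from the definition,
$$T_j(gf)=g\,T_jf+(\partial_jg)f\qquad\text{if $g$ is $W$-invariant.}\tag{2}$$

Let $\mathcal P=\mathbb C[x_1,\dots,x_n]$. We quote only the following foundational facts. They hold for every root system and every multiplicity with nonnegative real part.

**(F1)** [D1, D2, DJO] The $T_j$ commute, and $p\mapsto p(T)$ is $W$-equivariant. The operator $V_k$ is a linear automorphism of $\mathcal P$ that preserves homogeneous degrees and commutes with $W$. It satisfies $V_k1=1$ and $T_jV_k=V_k\partial_j$. The bilinear form $[p,q]_k=(p(T)q)(0)$ on $\mathcal P$ is symmetric.

**(F2)** [O, dJ1] The kernel $E_k$ is entire and satisfies $T_jE_k(\cdot,x)=x_jE_k(\cdot,x)$, $E_k(0,x)=1$ and $E_k(wz,wx)=E_k(z,x)$. For real $\xi,x$ one has $|E_k(i\xi,x)|\le\sqrt{|W|}$.

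**(F3)** [D3, dJ1] For smooth $f$ and $g\in C_c^\infty$, one has $\int (T_jf)\,g\,\omega=-\int f\,(T_jg)\,\omega$. By mollification this also holds for $g\in C_c^1$.

**(F4)** [dJ1] The Dunkl transform $\hat\varphi(x)=\int\varphi(\xi)E_k(i\xi,x)\,\omega(\xi)\,d\xi$ is a homeomorphism of the Schwartz space.

In the proof of the theorem, (F4) is used only for part (b).

For $p\in\mathcal P$ and an entire function $F(z)$, put $[p,F]=[p,F]_k=(p(T)F)(0)$. This involves only finitely many Taylor coefficients of $F$, so (F1) gives
$$[p,T_jF]=[x_jp,F],\qquad [p,z_jF]=[T_jp,F],\qquad [V_kp,F]=(p(\partial)F)(0).\tag{3}$$
By the last identity, **the functional $[\,\cdot\,,F]$ determines $F$**. That identity also gives $[p,F]_k=[V_{k',k}\,p,F]_{k'}$.

Our two main objects are
$$F_h(z)=J_{k'}(z,\mathbf 1)=2^{-n}\sum_{\varepsilon\in\{\pm1\}^n}E_{k'}(z,\varepsilon),\qquad L_h(p)=[p,F_h]_k .$$
The functional $L_h$ is $W$-invariant, and $L_h(1)=1$. Since $[q,E_{k'}(\cdot,\varepsilon)]_{k'}=q(\varepsilon)$,
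$$L_h(p)=2^{-n}\sum_{\varepsilon}(V_{k',k}\,p)(\varepsilon).\tag{4}$$

## 3. The first-order identity

**Lemma 1.** *Let $F$ be a $W$-invariant entire function and $L=[\,\cdot\,,F]$. Then $F=L(1)F_h$ if and only if*
$$L\big((1-x_j^2)\,T_jp\big)=2h\,L(x_jp)\qquad\text{for all }p\in\mathcal P,\ 1\le j\le n.\tag{$\mathrm P_h$}$$

*Proof.* By (3), $(\mathrm P_h)$ is equivalent to $z_j(1-T_j^2)F=2h\,T_jF$ for all $j$. The Dunkl operators for $k'$ are $T_j'=T_j+h\,z_j^{-1}(1-\sigma_j)$. Since $F$ is even in $z_j$ and $T_jF$ is odd in $z_j$,
$$T_j'^{\,2}F=T_j^2F+\frac{2h}{z_j}\,T_jF .$$
So $(\mathrm P_h)$ says exactly that $T_j'^{\,2}F=F$ for all $j$.

The function $F_h$ solves these equations because $\varepsilon_j^2=1$. For any $W$-invariant solution $F$, the number $[x^\alpha,F]_{k'}$ equals $F(0)$ if all $\alpha_j$ are even, and otherwise vanishes by parity. Hence $F$ is determined by $F(0)=L(1)$. ∎

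Put $\mu=k_1+(n-1)\kappa+\frac12$ and
$$c(h)=\prod_{r=0}^{n-1}\frac{h-r\kappa}{\mu+h-r\kappa}.$$
The denominators have positive real part, and $c(h)=0$ exactly when $h\in\mathcal N$.

**Lemma 2.** *We have $D(T)F_h=c(h)F_{h+1}$. Equivalently, $L_h(Dp)=c(h)L_{h+1}(p)$ for all $p\in\mathcal P$.*

*Proof.* By (2),
$$(1-x_j^2)\,T_j(Dp)=D\cdot\big((1-x_j^2)T_jp-2x_jp\big).$$
So $(\mathrm P_h)$ for $L_h$, applied to $Dp$, shows that the functional $p\mapsto L_h(Dp)=[p,D(T)F_h]$ satisfies $(\mathrm P_{h+1})$. The function $D(T)F_h$ is entire and $W$-invariant. By Lemma 1 it equals $L_h(D)F_{h+1}$.

To compute $L_h(D)$, let $D_r=\prod_{l\le r}(1-x_l^2)$ and $A_r=L_h(D_r)$. For $0\le r<n$ and $j=r+1$, the definition of $T_j$ and the identity
$$\frac{x_j(1-x_l^2)\mp x_l(1-x_j^2)}{x_j\mp x_l}=1\pm x_jx_l$$
give
$$T_j(x_jD_r)=\big(1+2k_1+2\kappa(n-1-r)\big)D_r+2\kappa\sum_{l\le r}\frac{D_r}{1-x_l^2}.$$
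Take $p=x_jD_r$ in $(\mathrm P_h)$ and use the permutation invariance of $L_h$. This yields $(\mu-r\kappa)A_{r+1}+r\kappa A_r=h(A_r-A_{r+1})$, that is,
$$A_{r+1}=\frac{h-r\kappa}{\mu+h-r\kappa}\,A_r .\tag{5}$$
As $A_0=1$, we get $L_h(D)=A_n=c(h)$. ∎

This already disproves the positivity conjecture.

**Corollary.** *Let $n\ge2$, $k_1\ge0$ and $0<(n-1)\kappa-h<\min(1,\kappa)$. Then $k'\ge k\ge 0$, but*
$$V_{k',k}(D^2)(\mathbf 1)=c(h)\,c(h+1)<0 .$$

*Proof.* Since $D^2$ is $W$-invariant, the equality follows from (4) and Lemma 2. We have $(n-2)\kappa<h<(n-1)\kappa<h+1$. So exactly one factor of $c(h)c(h+1)$ is negative, and the others are positive. ∎

For example, on $B_2$ with $k=(0,1)$ and $k'=(\frac12,1)$, the image of $(1-x_1^2)^2(1-x_2^2)^2$ takes the value $-\frac1{64}$ at $(1,1)$.

## 4. Proof of the theorem

### Part (a)

Let $a=h-(n-1)\kappa-1$, and suppose first that $\operatorname{Re}a>1$. Then $g=1_QD^a$ is $W$-invariant and lies in $C_c^1$. Since $T_j(x_j^2)=2\big(1+(n-1)\kappa\big)x_j$, formula (2) gives
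$$T_j\big((1-x_j^2)g\big)=-2\big(1+(n-1)\kappa+a\big)x_jg=-2h\,x_jg .$$
By (F3),
$$\int(1-x_j^2)(T_jp)\,w_h=2h\int x_jp\,w_h\qquad(p\in\mathcal P).\tag{6}$$
Both sides are holomorphic in $h$ for $\operatorname{Re}h>(n-1)\kappa$, so (6) holds on that whole half-plane.

The function $G(z)=\int E_k(z,x)w_h(x)\,dx=\int J_k(z,x)w_h(x)\,dx$ is entire and $W$-invariant, and $[p,G]=\int p\,w_h$. By (6) and Lemma 1, $G=(\int w_h)F_h$. If $\int w_h$ were $0$, all moments of $w_h$ would vanish, which is impossible by the Weierstrass approximation theorem. This proves (a).

### A common step for (b) and (c)

For $h\in\mathcal N$ there is nothing to prove, so assume $c(h)\ne0$. Fix a power of two $M\ge2$ with $\operatorname{Re}h+M>(n-1)\kappa$. Apply Lemma 2 $M$ times, and then the formula just proved to the integrable function $w_{h+M}=D^Mw_h$. We obtain a constant $C$ such that
$$D(T)^MF_h(z)=C\int E_k(z,x)\,D^Mw_h\,dx,\qquad L_h(D^Mp)=C\int p\,D^Mw_h\,dx .\tag{7}$$
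In each case we show that $C\neq0$ and that $w_h$ is integrable, and then apply (1).

### Part (b)

Replace the Sonine measure $m$ by its $W$-average, so that $F_h(i\xi)=\int E_k(i\xi,x)\,dm(x)$. Let $q\in\mathcal P$, $\varphi\in C_c^\infty(\mathbb R^n)$ and $\psi=q(iT)\varphi$. By (F2) and (F3), $\hat\psi=q\hat\varphi$. Fubini's theorem and (F3) therefore give
$$\int\hat\varphi\,q\,dm=\int\psi(\xi)F_h(i\xi)\,\omega(\xi)\,d\xi=\int\varphi(\xi)\,(q(T)F_h)(i\xi)\,\omega(\xi)\,d\xi .\tag{8}$$

First take $q=D$. Since $(D(T)F_h)(0)=c(h)\ne0$, the right side is nonzero for some $\varphi$. Thus $Dm\ne0$. So $m$ is not concentrated on $\{D=0\}$, and therefore $D^Mm\ne0$.

Next take $q=D^M$. By (7), (8) and Fubini's theorem, the measures $D^Mm$ and $CD^Mw_h\,dx$ give the same integral to every $\hat\varphi$. Both are continuous functionals on the Schwartz space, in which these $\hat\varphi$ are dense by (F4). Hence
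$$D^Mm=C\,D^Mw_h\,dx .$$
It follows that $C\ne0$ and that $m=Cw_h\,dx$ on $Q$. As $m$ is bounded, $w_h$ is integrable, and $\operatorname{Re}h>(n-1)\kappa$ by (1).

If $k_1\ge0$ and $m\ge0$, then $Cw_h\ge0$. So $D^{\,i\operatorname{Im}h}$ is constant on $Q$, and $h$ is real.

### Part (c)

By (4), $L_h(p^2)\ge0$ for every real polynomial $p$. Applying this to $p+t$ for all $t\in\mathbb R$ shows that $L_h(p)$ is real and
$$L_h(p)^2\le L_h(p^2).\tag{9}$$
By (5), $L_h(x_1^2)=\mu/(\mu+h)$. As $\mu>0$, it follows that $h$ is real, and so $w_h\ge0$. Iterating (9) gives $L_h(D^M)\ge c(h)^M>0$. Hence $C>0$.

Now take $p=D^Mq$ in (9) and use (7):
$$C\Big(\int q\,D^Mw_h\Big)^2\le\int q^2D^{2M}w_h .$$
Since $D^Mw_h$ is integrable, this extends by uniform approximation from real polynomials $q$ to all real continuous functions on $\overline Q$. Choose $q=\chi D^{-M}$ with $\chi\in C_c(Q)$ and $0\le\chi\le1$. Then
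$$C\Big(\int\chi w_h\Big)^2\le\int\chi^2w_h\le\int\chi w_h ,$$
so $\int\chi w_h\le1/C$. Letting $\chi$ increase to $1_Q$ shows that $w_h$ is integrable, and $h>(n-1)\kappa$ by (1). The theorem is proved. ∎

**Remark.** Rösler and Voit also state their result for a compactly supported $W$-invariant distribution $S_{k,h}$ [RV1, Theorem 3.5]. By its definition, $\langle S_{k,h},E_k(z,\cdot)\rangle=F_h(z)$. If $S_{k,h}$ is a measure, it is therefore a Sonine measure, and (b) applies. By (8) with $q=1$ there is at most one $W$-invariant Sonine measure, so it equals $\rho_h$ when $\operatorname{Re}h>(n-1)\kappa$.

Their auxiliary statement that $S_{k,h}$ is weakly analytic in $h$ is not needed here. It follows, as in their paper, from $\langle S_{k,h},\hat\varphi\rangle=\int\varphi(\xi)F_h(i\xi)\omega(\xi)\,d\xi$ for Schwartz functions $\varphi$, because $F_h(i\xi)$ is uniformly bounded and holomorphic in $h$ [O].

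## 5. Complement: the condition in (b) is sharp

**Proposition.** *Let $h=r\kappa$ with $0\le r\le n-1$. Let $\rho^{(r)}$ be the measure $\rho_{n\kappa}$ formed in $r$ variables with the same $k$. Then*
$$\nu=\rho^{(r)}\otimes\delta_{(1,\dots,1)}\quad\text{on }\mathbb R^r\times\mathbb R^{n-r}$$
*is a Sonine measure, where $\nu=\delta_{\mathbf 1}$ for $r=0$. Consequently, a Sonine measure exists if and only if $\operatorname{Re}h>(n-1)\kappa$ or $h\in\mathcal N$.*

*Proof.* The case $r=0$ is trivial, so let $r\ge1$. Let $m$ be the $W$-average of $\nu$; it has compact support and total mass $1$. By Lemma 1, applied to $\int E_k(\cdot,x)\,dm(x)$, it suffices to check $(\mathrm P_h)$ for $p\mapsto\int p\,dm$. This means that $\int\Lambda u\,dm=0$ for every polynomial vector field $u=(u_1,\dots,u_n)$, where
$$\Lambda u=\sum_{j=1}^n\big((1-x_j^2)T_ju_j-2h\,x_ju_j\big).$$
The map $\Lambda$ commutes with the natural actions of $W$ on vector fields and on functions. So it suffices to prove $\int\Lambda u\,d\nu=0$ when $u(wx)=w\,u(x)$ for all $w\in W$.

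For such $u$ we have $\sigma_{jl}^\pm u_j=\pm u_l$. The two terms of $T_ju_j$ with index $l$ therefore add up to
$$2\kappa\,\frac{x_ju_j-x_lu_l}{x_j^2-x_l^2}.$$
Write $T_j^{(r)}$ for the Dunkl operators in the first $r$ variables. On the set $x_{r+1}=\dots=x_n=1$ we obtain
$$\begin{aligned}\Lambda u&=\sum_{j\le r}(1-x_j^2)T_j^{(r)}u_j-2\kappa\sum_{j\le r<l}(x_ju_j-x_lu_l)-2r\kappa\sum_{j=1}^nx_ju_j\\&=\sum_{j\le r}\big((1-x_j^2)T_j^{(r)}u_j-2n\kappa\,x_ju_j\big).\end{aligned}$$
This integrates to zero against $\rho^{(r)}$, by (6) in $r$ variables with parameter $n\kappa>(r-1)\kappa$. ∎

For $k_1\ge0$, $\nu$ is a probability measure on the boundary of the cube. This agrees with the description conjectured in [RV1, Remark 3.6]; existence and positivity in this case were first proved in [RV2]. No converse to part (c) is claimed.
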